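\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\gd}{\gamma_{\mathrm{div}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp spectral bounds for the gonality sequence]{Sharp spectral lower bounds for the gonality sequence of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini and Kool proved that the divisorial gonality of a compact metric graph is at least $C\lambda_1\ell_{\min}\mu/d_{\max}$, with $C=1/1024$. We show that the optimal constant is $4/\pi^2$, segments and circles excepted, and that the extremal graphs are the equilateral complete bipartite graphs. More generally, for every $k$ we give a sharp lower bound for the least degree $\gamma_k$ of a divisor of rank $k$ in terms of the $k$-th eigenvalue $\lambda_k$. We also obtain bounds which involve neither edge lengths nor valences, such as $\gamma_k\geq\frac16\sqrt{\lambda_k}\,\diam$. The proofs rest on a fixed point lemma for linear systems.
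\end{abstract}

\maketitle

\section{Introduction}

By the work of Yang--Yau \cite{YY} and Li--Yau \cite{LY}, the gonality of a compact Riemann surface is at least $\lambda_1\mu/8\pi$, where $\lambda_1$ is the spectral gap and $\mu$ the area of any conformal metric. Cornelissen, Kato and Kool \cite{CKK} found a substitute for graphs and applied it to curves over function fields. For a compact metric graph $\Gamma$, Amini and Kool \cite{AK} then proved
\begin{equation}\label{eq:AK}
\gd(\Gamma)\geq C\,\frac{\lambda_1(\Gamma)\,\ell_{\min}(\Gamma)\,\mu(\Gamma)}{d_{\max}},\qquad C=\frac1{1024}.
\end{equation}
Here $\gd$ is the divisorial gonality, $\mu$ is the total length, $d_{\max}\geq2$ is the largest valence of a point, and $\ell_{\min}(\Gamma)$ is the largest $\ell$ such that $\Gamma$ has a simple model with all edges of length at least $\ell$.

In this paper we find the optimal form of \eqref{eq:AK} and extend it to divisors of every rank. Let $\gamma_k(\Gamma)$ be the least degree of a divisor of rank at least $k$, so that $\gamma_1=\gd$ and $\gamma_k\leq k\gd$. Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the Laplacian, with multiplicity. Writing $B(x,t)$ for the closed ball, put
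\[
\delta(\rho)=\sup\bigl\{\mu(B(x,t))/t\ :\ x\in\Gamma,\ 0<t\leq\rho\bigr\}.
\]

\begin{thm}\label{thm:main}
Let $\Gamma$ be a compact metric graph and $k\geq1$. For every $0<\rho\leq\pi/(2\sqrt{\lambda_k})$,
\begin{equation}\label{eq:main}
\gamma_k(\Gamma)\geq\frac4{\pi^2}\,\frac{\lambda_k\,\rho\,\mu(\Gamma)}{\delta(\rho)}.
\end{equation}
In particular, if $\Gamma$ has a model, simple or not, with all edges of length at least $\ell$, then
\begin{equation}\label{eq:model}
\gamma_k(\Gamma)\geq\frac{\mu(\Gamma)}{d_{\max}}\,\min\Bigl\{\frac4{\pi^2}\lambda_k\ell,\ \frac2\pi\sqrt{\lambda_k}\Bigr\}.
\end{equation}
For all $k,a\geq1$ and $d\geq2a$, there is a graph with $\gd=a$ and $d_{\max}=d$ for which the two terms in the minimum agree and \eqref{eq:model} is an equality.
\end{thm}

Some restriction on $\rho$ is necessary, because $\lambda_k$ grows quadratically in $k$ and $\gamma_k$ only linearly. The form \eqref{eq:main} tolerates short edges. For instance, if one edge of a simple cubic graph with unit lengths is shrunk, then $\ell_{\min}$ tends to zero while $\delta(1)$ remains bounded.

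For $k=1$ and simple models, the second term in \eqref{eq:model} can be dropped as soon as $\Gamma$ has a branching point.

\begin{thm}\label{thm:one}
If $\Gamma$ is neither a segment nor a circle, then
\[
\gd(\Gamma)\geq\frac4{\pi^2}\,\frac{\lambda_1(\Gamma)\,\ell_{\min}(\Gamma)\,\mu(\Gamma)}{d_{\max}}.
\]
Equality holds if and only if $\Gamma$ has a complete bipartite model with all edges of the same length.
\end{thm}

For segments and circles, \eqref{eq:AK} is an equality with $C=2/\pi^2$ and $C=3/\pi^2$ respectively. Our third result uses no information on edge lengths, valences or volume growth.

\begin{thm}\label{thm:cover}
Every divisor of rank at least $k\geq1$ on $\Gamma$ is linearly equivalent to an effective divisor $E$ such that
\begin{equation}\label{eq:kernel}
\sum_{p}E(p)\,e^{-2\sqrt{\lambda_k}\,\dist(x,p)}\geq e^{-5}\qquad\text{for all }x\in\Gamma.
\end{equation}
Consequently, $\Gamma$ is covered by $\gamma_k$ balls of radius $(\log\gamma_k+5)/(2\sqrt{\lambda_k})$, and
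\begin{equation}\label{eq:diam}
\gamma_k(\Gamma)\geq\tfrac16\sqrt{\lambda_k}\,\diam(\Gamma).
\end{equation}
\end{thm}

Already for $k=1$, the factor $2$ in the exponent and the linear growth in \eqref{eq:diam} are optimal. Moreover, \eqref{eq:diam} fails, whatever the constant, if gonality is replaced by tree-width; see Section~\ref{sec:examples}. We do not determine the best values of the constants $5$ and $6$. A segment shows that neither can be less than $\pi$.

\medskip

The proofs run as follows. Using Brouwer's theorem, we choose a well-placed member of a linear system; this plays the part of Hersch's balancing argument \cite{Her} for surfaces. We deduce that a divisor of rank $k$ can be moved so as to meet all the members of any family of closed connected sets of which no $k+1$ are pairwise disjoint. For $k=1$ this is the bound by topological brambles of \cite[Section 2]{AK}. Applied to the sets which carry a function of Rayleigh quotient less than $\lambda_k$, it gives at most $\gamma_k$ points whose complement has first Dirichlet eigenvalue at least $\lambda_k$. A radial test function then yields Theorem~\ref{thm:main}. For Theorem~\ref{thm:cover}, the test functions are built from the rational functions of the linear system itself.

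\medskip

We now mention the closest earlier work. The proof of \eqref{eq:AK} passes through a discrete model and the spectral bound for tree-width of Chandran--Subramanian \cite{CS}. As noted in \cite{AK}, a theorem of van Dobben de Bruyn--Gijswijt \cite{dBG} improves $C$ to $1/512$. Gima, Hanaka, Noro, Ono and Otachi \cite{GHNOO} have since sharpened \cite{CS} to $tw(G)+1\geq|V|\lambda_1(G)/(d_{\max}+\lambda_1(G))$, with complete bipartite graphs as nearly extremal examples. Dutta--Jensen \cite{DJ} bound the gonality of finite graphs in terms of $\lambda_1(G)$. These results concern rank one and the first eigenvalue. Combinatorial lower bounds in higher rank were given by Cenek et al.\ \cite{Cen}, and higher eigenvalues of surfaces were bounded by Korevaar \cite{Kor}. Concerning \eqref{eq:diam}, Kennedy, Kurasov, Malenov\'a and Mugnolo \cite{KKMM} showed that $\sqrt{\lambda_1}\diam(\Gamma)$ is unbounded. It is at most $\frac\pi2(|V|+2)$ on a graph with $|V|\geq2$ vertices, by Borthwick--Corsi--Jones \cite{BCJ}, and bounds in terms of the first Betti number are in \cite{DKMPT}.

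The remainder of this introduction fixes notation and collects standard facts.

\subsection{Divisors on metric graphs}
Metric graphs are compact, connected and not reduced to a point. A rational function $f$ is a continuous piecewise affine function with integer slopes. Its order $\ord_pf$ is the sum of its outgoing slopes at $p$, and $\div f=\sum_p\ord_p(f)\,(p)$. For a divisor $D$, put
\[
R(D)=\{f:D+\div f\geq0\},\qquad |D|=\{D+\div f:f\in R(D)\}.
\]
The set $R(D)$ is stable under adding constants and under taking the maximum of two functions. The rank of $D$ is at least $k$ if, for every effective $F$ of degree at most $k$, some $E\in|D|$ satisfies $E\geq F$. By Baker's specialization lemma \cite{Bak}, passing from a curve over a non-Archimedean field to a skeleton preserves degrees and does not decrease ranks. Our lower bounds for $\gamma_k(\Gamma)$ therefore also hold for the gonality sequence of any curve with skeleton $\Gamma$.

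If $E$ is effective and $h\in R(E)$, then $\ord_xh\geq0$ outside $\supp E$. At a maximum of $h$ no outgoing slope is positive, so at a maximum outside $\supp E$ they all vanish. This gives the \emph{maximum principle}: if $h$ attains its maximum in a component $U$ of $\Gamma\setminus\supp E$, then $h$ is constant on $U$.

Let $n=\deg D$, and give $|D|$ the topology induced by $\Gamma^n/\mathfrak S_n$. The following is well known, cf.\ \cite{HMY}.

\begin{lemma}\label{lem:top}
The space $|D|$ is compact, and $f\mapsto D+\div f$ is a homeomorphism onto $|D|$ from $\{f\in R(D):\int f=0\}$, with the uniform norm.
\end{lemma}

\begin{proof}
For $E=\sum_{i=1}^n(p_i)$, let $f_E$ be the unique continuous piecewise affine function, with real slopes, such that $\div f_E=E-D$ and $\int f_E=0$. The oscillation of a function with divisor $(p)-(p')$ is the effective resistance between $p$ and $p'$, which is at most $\dist(p,p')$. Thus $E\mapsto f_E$ is continuous and injective on the compact space $\Gamma^n/\mathfrak S_n$. It remains to see that $|D|$ is closed. Suppose $E_j\to E$ with $E_j\in|D|$. On a closed segment which avoids the vertices, $\supp D$ and $\supp E$, the functions $f_{E_j}$ are eventually affine with integer slope. Hence $f_E$ has integer slopes.
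\end{proof}

\subsection{The Laplacian on metric graphs}\label{sec:lap}
Let $H^1(\Gamma)$ be the space of continuous real functions which are absolutely continuous on the edges and have square integrable derivative. Put
\[
Q_\lambda(f)=\int_\Gamma\bigl(f'^2-\lambda f^2\bigr)\,dx.
\]
An eigenfunction satisfies $-f''=\lambda f$ on the edges, and its outgoing slopes sum to zero at every vertex. Call $f,g\in H^1(\Gamma)$ \emph{disjoint} if $fg=0$. Disjoint functions are orthogonal for $Q_\lambda$. We use three consequences of the min-max principle.
\begin{itemize}
\item[(M1)] There are no $k+1$ pairwise disjoint functions with $Q_{\lambda_k}<0$.
\item[(M2)] If $Q_\lambda\geq0$ on a subspace of codimension $k$, then $\lambda_k\geq\lambda$.
\item[(M3)] If $f\neq0$ and $\int f=0$, then $Q_{\lambda_1}(f)\geq0$, with equality only for eigenfunctions.
\end{itemize}

\section{Hitting sets and the gonality sequence}

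An effective divisor $E$ is reduced with respect to a point $x$ exactly when every $h\in R(E)$ attains its maximum at $x$. The next lemma produces a divisor which is reduced, in this sense, with respect to a set that depends on the divisor itself. For other generalizations of reduced divisors, based on tropical convexity, see Luo \cite{Luo}.

\begin{lemma}\label{lem:fix}
Suppose $|D|\neq\emptyset$. Let $(O_i)_{i\in I}$ be an open cover of $|D|$, and let $x_i\in\Gamma$ for $i\in I$. There is $E\in|D|$ such that every $h\in R(E)$ attains its maximum at some point $x_i$ with $E\in O_i$.
\end{lemma}

\begin{proof}
By compactness we may assume $I=\{1,\dots,m\}$. For $c\in\R^m$, consider
\[
R_c=\{f\in R(D): f(x_i)\leq c_i\text{ for all }i\}.
\]
By Lemma~\ref{lem:top}, some $f_c\in R_c$ has maximal integral. As $R_c$ is stable under maxima, $f_c$ is the pointwise largest element of $R_c$. Since $f_c-\|c-c'\|_\infty\in R_{c'}$, and symmetrically, we have $\|f_c-f_{c'}\|_\infty\leq\|c-c'\|_\infty$. Hence $E_c=D+\div f_c$ depends continuously on $c$.

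Let $J(c)=\{i:f_c(x_i)=c_i\}$. We claim that every $h\in R(E_c)$ attains its maximum at some $x_i$ with $i\in J(c)$. Otherwise, normalizing $\max h=0$, we have $h(x_i)<0$ for all $i\in J(c)$. For small $\epsilon>0$, the function $f_c+\max(h+\epsilon,0)$ then belongs to $R_c$ and exceeds $f_c$ somewhere, which is impossible.

Let $M$ bound the oscillation of the functions in $R(D)$, and fix $N>mM$. Let $\Sigma$ be the simplex of probability vectors in $\R^m$. For $t\in\Sigma$ some $t_j$ is at least $1/m$, so $f_{-Nt}\leq-N/m+M<0$ everywhere. Therefore
\begin{equation}\label{eq:contact}
i\in J(-Nt)\ \Longrightarrow\ t_i>0.
\end{equation}
Choose a continuous partition of unity $(\eta_i)$ subordinate to $(O_i)$. By Brouwer's theorem, the map $t\mapsto(\eta_i(E_{-Nt}))_i$ from $\Sigma$ to itself has a fixed point $t$. Put $E=E_{-Nt}$. Then $E\in O_i$ whenever $t_i>0$, and the lemma follows from the claim and \eqref{eq:contact}.
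\end{proof}

\begin{thm}\label{thm:hit}
Let $D$ have rank at least $k$. Let $\mathcal F$ be a family of non-empty closed connected subsets of $\Gamma$ with no $k+1$ pairwise disjoint members. Then the support of some $E\in|D|$ meets every member of $\mathcal F$.
\end{thm}

\begin{proof}
Suppose not. Then the open sets $O_X=\{E\in|D|:X\cap\supp E=\emptyset\}$, for $X\in\mathcal F$, cover $|D|$. Choose $x_X\in X$ for each $X$, and let $E$ be given by Lemma~\ref{lem:fix}.

Let $U_1,\dots,U_m$ be the components of $\Gamma\setminus\supp E$ which contain a member of $\mathcal F$. By hypothesis $m\leq k$. So there is $h\in R(E)$ such that the support of $E+\div h$ meets every $U_j$. In particular, $h$ is constant on no $U_j$. On the other hand, $h$ attains its maximum at some $x_X$ with $E\in O_X$. Being connected, $X$ lies in some $U_j$. This contradicts the maximum principle.
\end{proof}

\section{Proof of the spectral lower bound on the gonality sequence}

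We first turn Theorem~\ref{thm:hit} into a statement about Dirichlet eigenvalues.

\begin{prop}\label{prop:dir}
There is a non-empty set $S\subset\Gamma$ of at most $\gamma_k(\Gamma)$ points such that $Q_{\lambda_k}(f)\geq0$ for every $f\in H^1(\Gamma)$ which vanishes on $S$.
\end{prop}

\begin{proof}
Write $Q=Q_{\lambda_k}$. Let $\mathcal F$ consist of the closed connected sets $X$ for which some $f\in H^1(\Gamma)$ vanishing outside $X$ has $Q(f)<0$. By (M1) and Theorem~\ref{thm:hit}, there is an effective divisor of degree $\gamma_k$ whose support $S$ meets every member of $\mathcal F$.

Suppose that $f$ vanishes on $S$ and $Q(f)<0$. For small $\epsilon>0$, the function $g=(|f|-\epsilon)_+$ has $Q(g)<0$. It vanishes outside $\{\dist(\cdot,S)\geq\eta\}$ for some $\eta>0$. This closed set has finitely many components, and $Q(g)$ is the sum of the values of $Q$ on the restrictions of $g$ to them. So one of these components belongs to $\mathcal F$. It misses $S$, a contradiction.
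\end{proof}

\begin{lemma}\label{lem:ball}
If $\Gamma$ has a model with all edges of length at least $\ell$, then $\delta(\rho)\leq d_{\max}$ for $\rho\leq\ell$.
\end{lemma}

\begin{proof}
Write $d=d_{\max}$ and let $t\leq\ell$. Let $x$ divide an edge into parts of lengths $a,b\geq0$. A geodesic of length at most $t$ from $x$ runs along one of these parts and then along at most one further edge. Hence
\[
\mu(B(x,t))\leq 2t+(d-2)\bigl((t-a)_++(t-b)_+\bigr).
\]
Since $a+b\geq t$, we have $(t-a)_++(t-b)_+\leq t$, and so $\mu(B(x,t))\leq dt$.
\end{proof}

\subsection{Proof of the inequalities in Theorem~\ref{thm:main}}
Put $\omega=\sqrt{\lambda_k}$ and $y=\omega\rho\in(0,\pi/2]$. With $S$ as in Proposition~\ref{prop:dir}, consider
\begin{equation}\label{eq:test}
f(x)=\sin\bigl(\omega\min\{\dist(x,S),\rho\}\bigr).
\end{equation}
Define $w(t)=\cos2\omega t+\sin^2y$ for $0\leq t<\rho$, and $w(t)=0$ for $t\geq\rho$. This function is non-negative and non-increasing, since its left limit at $\rho$ is $\cos^2y$. Almost everywhere,
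\[
\omega^{-2}f'^2-f^2=w(\dist(\cdot,S))-\sin^2y.
\]
Thus $Q_{\lambda_k}(f)\geq0$ is the first of the inequalities
\begin{equation}\label{eq:chain}
\mu(\Gamma)\sin^2y\leq\int_\Gamma w(\dist(x,S))\,dx\leq\sum_{p\in S}\int_\Gamma w(\dist(x,p))\,dx\leq|S|\,\delta(\rho)\int_0^\rho w(t)\,dt.
\end{equation}
The last one follows by integrating the bound $\mu(B(p,t))\leq\delta(\rho)t$ over the level sets of $w$. As $\int_0^\rho w=\omega^{-1}(y+\cot y)\sin^2y$, we obtain
\begin{equation}\label{eq:fine}
\lambda_k\,\rho\,\mu(\Gamma)\leq|S|\,\delta(\rho)\,(y^2+y\cot y).
\end{equation}
The function $y^2+y\cot y$ has derivative $2y-2\sin^{-2}y\int_0^y\sin^2t\,dt>0$ on $(0,\pi/2]$. It is therefore at most $\pi^2/4$, with equality only at $y=\pi/2$. This proves \eqref{eq:main}. Taking $\rho=\min\{\ell,\pi/(2\omega)\}$ and using Lemma~\ref{lem:ball} gives \eqref{eq:model}. \qed

\subsection{Extremal graphs}\label{sec:ext}
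Let $1\leq a\leq d$ and $d\geq2$, and give unit lengths to the edges of $K_{a,d}$. Denote by $A$ the side with $a$ vertices and by $A'$ the side with $d$ vertices.

An eigenfunction with eigenvalue $\omega^2$, where $0<\omega<\pi$, is determined by its values at the vertices. These values form an eigenvector of the simple random walk with eigenvalue $\cos\omega$ \cite{vB}. The walk on $K_{a,d}$ has only the eigenvalues $0$ and $\pm1$, so $\lambda_1\geq\pi^2/4$.

Let $D=\sum_{p\in A}(p)$, $q\in A'$ and $t\in[0,1]$. Consider the function equal to $-\min\{t,\dist(\cdot,A)\}$ on the edges at $q$ and to zero elsewhere. Adding its divisor to $D$ moves each $p\in A$ a distance $t$ towards $q$. Thus $D$ has rank at least one, and $D\sim a(q)$ for every $q\in A'$.

Now assume $d\geq2a$. Form a chain $\Gamma$ of $k$ copies of $K_{a,d}$, gluing consecutive copies at one vertex of their sides $A'$ and using no vertex twice. Then $d_{\max}=d$ and $\mu(\Gamma)=kad$. A rational function on one copy extends to $\Gamma$ by constants. So the $k$ copies of $D$ are linearly equivalent on $\Gamma$, and $\gd(\Gamma)\leq a$. Applying (M2) to the functions with integral zero on each copy gives $\lambda_k\geq\pi^2/4$. By \eqref{eq:model} with $\ell=1$,
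\[
ka\geq k\gd\geq\gamma_k\geq ka\min\Bigl\{\frac4{\pi^2}\lambda_k,\frac2\pi\sqrt{\lambda_k}\Bigr\}\geq ka.
\]
Equality holds throughout, and $\lambda_k=\pi^2/4$. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The second term of \eqref{eq:model} is also attained when it is strictly the smaller one: the unit segment has $\gamma_k=k$ and $\lambda_k=k^2\pi^2$. If the model has more than $k$ edges, then $\lambda_k\leq\pi^2/\ell^2$ by (M1), and \eqref{eq:model} gives
\[
\gamma_k(\Gamma)\geq\frac2{\pi^2}\,\frac{\lambda_k\,\ell\,\mu(\Gamma)}{d_{\max}}.
\]
For $k=1$ this is an equality for two vertices joined by $d$ unit edges. So $2/\pi^2$ is the optimal constant in the variant of \eqref{eq:AK} which uses the shortest edge of the minimal model.
\end{remark}

\subsection{Graphs with a large spectral gap}
For Theorem~\ref{thm:one} we must also treat the range in which the second term of \eqref{eq:model} is the smaller one. If $v$ is a vertex of a simple model with all edges of length at least one, put
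\[
c_v=\cos\bigl(\tfrac\pi2\min\{\dist(\cdot,v),1\}\bigr).
\]
Then $Q_{\pi^2/4}(c_v)=0$, and distinct non-adjacent vertices give disjoint functions.

\begin{lemma}\label{lem:complete}
Let $G$ be a simple model of $\Gamma$ with $n\geq4$ vertices and all edges of length at least one. If $\lambda_1>\pi^2/4$, then $G$ is complete and $\lambda_1\mu(\Gamma)<\frac{\pi^2}4(n-1)^2$.
\end{lemma}

\begin{proof}
Write $Q=Q_{\lambda_1}$. We have $Q(c_v)<0$ for all $v$, so $G$ is complete by (M1). Put $\omega=\sqrt{\lambda_1}$ and $\theta_e=\omega\ell(e)$, where $\ell(e)$ is the length of the edge $e$. If $\theta_e\geq\pi$, the function $\sin(\pi t/\ell(e))$ on $e$, extended by zero, has $Q\leq0$. Subtracting a positive multiple of $c_v$, for a vertex $v$ outside $e$, we contradict (M3). Hence $\pi/2<\omega\leq\theta_e<\pi$, and
\[
\tau_e:=\tan(\theta_e/2)\geq\tau:=\tan(\omega/2)>1.
\]

The solution of $-f''=\omega^2f$ on $e$ with end values $p$ and $q$ satisfies
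\begin{equation}\label{eq:edge}
\frac1\omega\int_e(f'^2-\omega^2f^2)=\frac{(p-q)^2}{2\tau_e}-\frac{(p+q)^2\tau_e}2\leq-\frac{2pq}{\tau_e}.
\end{equation}
Let $e,e'$ be edges with no common vertex. Let $f$ solve $-f''=\omega^2f$ on every edge, with value $\alpha$ at the ends of $e$, value $-\beta$ at the ends of $e'$, and value $0$ at the other vertices. Solutions with non-negative end values are non-negative, so we can choose $\alpha,\beta>0$ with $\int f=0$. Use the equality in \eqref{eq:edge} for $e$ and $e'$, and the inequality for the other edges. By (M3),
\[
0\leq\frac{Q(f)}\omega\leq-2\alpha^2\tau_e-2\beta^2\tau_{e'}+\frac{8\alpha\beta}\tau\leq4\alpha\beta\Bigl(\frac2\tau-\sqrt{\tau_e\tau_{e'}}\Bigr).
\]
Thus $1<\sqrt{\tau_e\tau_{e'}}\leq2/\tau$.

The function $z\mapsto\arctan(\exp z)$ is concave for $z\geq0$, so
\begin{equation}\label{eq:conc}
\arctan s+\arctan s'\leq2\arctan\sqrt{ss'}\qquad(s,s'\geq1).
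\end{equation}
It follows that $(\theta_e+\theta_{e'})/2\leq2\arctan(2/\tau)$. Averaging over all such pairs of edges, the mean $\bar\theta$ of the $\theta_e$ obeys the same bound. By \eqref{eq:conc} again,
\[
\omega\bar\theta\leq4\arctan\tau\,\arctan\frac2\tau\leq\Bigl(\arctan\tau+\arctan\frac2\tau\Bigr)^2\leq(2\arctan\sqrt2)^2<3.66<\frac{3\pi^2}8.
\]
Finally, $\lambda_1\mu(\Gamma)=\binom n2\omega\bar\theta<\frac{\pi^2}4\cdot\frac{3n}4(n-1)\leq\frac{\pi^2}4(n-1)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
By hypothesis $d=d_{\max}\geq3$. The statement is invariant under scaling, so assume $\ell_{\min}(\Gamma)=1$. Let $G$ be a simple model with all edges of length at least one. It has $n\geq d+1\geq4$ vertices.

Suppose first that $\lambda_1>\pi^2/4$. By Lemma~\ref{lem:complete}, $G=K_n$ and $\frac4{\pi^2}\lambda_1\mu(\Gamma)/d<n-1$. The divisorial gonality of a metric graph is at least the tree-width of any simple model \cite{dBG}, so $\gd\geq n-1$. The inequality of the theorem holds strictly in this case.

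If $\lambda_1\leq\pi^2/4$, the inequality is \eqref{eq:model}. Assume that it is an equality. Then \eqref{eq:fine} with $\rho=1$ forces $\lambda_1=\pi^2/4$ and $\delta(1)=d$, and all three inequalities in \eqref{eq:chain} are equalities. Here $w(t)=2\cos^2(\pi t/2)$ is positive and strictly decreasing on $[0,1)$.
\begin{itemize}
\item The third equality gives $\mu(B(p,t))=dt$ for $p\in S$ and almost all $t\in(0,1)$. So each $p\in S$ has valence $d\geq3$ and is a vertex of $G$. The open unit ball around it is a star with $d$ branches.
\item The second equality shows that these open balls are pairwise disjoint.
\item The first equality shows that the function \eqref{eq:test} minimizes $Q_{\lambda_1}$ among the functions vanishing on $S$. It therefore solves $-f''=\lambda_1f$ on every edge, and is not identically $1$ on any segment. So the closed unit balls around the points of $S$ cover $\Gamma$.
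\end{itemize}
Let $T$ be the set of tips of the branches of these stars. Then $\Gamma$ has a bipartite model with sides $S$ and $T$ and with unit edges. This model is simple, because two edges of $G$ at $p$ have no other common point.

If $p\in S$ and $q\in T$ are not adjacent in this model, then $\dist(p,q)\geq3$. Choose $s>0$ such that $c_p-sc_q$ has integral zero. By (M3), this function is an eigenfunction. But at a neighbor of $p$ exactly one of its outgoing slopes is non-zero, a contradiction. So the model is complete bipartite.

Conversely, for $K_{a,d}$ with $a\leq d$ and unit edges, Section~\ref{sec:ext} gives $\gd\leq a$ and $\lambda_1\geq\pi^2/4$. Since $\ell_{\min}\geq1$ and $\mu=ad$, the inequality of the theorem is an equality. \qed

\section{Proof of the covering and diameter bounds}

For an effective divisor $E$, put $\Phi_E(x)=\sum_pE(p)e^{-2\dist(x,p)}$. We shall use exponentially weighted test functions, in the manner of Agmon \cite{Ag}. The next lemma controls their energy by means of the integrality of slopes.

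\begin{lemma}\label{lem:flow}
Let $E$ be an effective divisor with non-empty support $S$, and let $u\geq0$ satisfy $-u\in R(E)$.
\begin{enumerate}
\item If $u$ is constant on no neighborhood of $y$, then $u(y)\geq\dist(y,S)$.
\item For every $x\in\Gamma$ and every Borel function $\psi\geq0$,
\[
\int_\Gamma\psi(u(y))\,u'(y)^2\,e^{-2\dist(x,y)}\,dy\leq\Phi_E(x)\int_0^\infty\psi(t)e^{2t}\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a simple model whose vertices include $S$ and on whose edges $u$ is affine. Replace each edge by $|u'|$ parallel arcs, directed so that $u$ increases. The resulting digraph is acyclic. At a vertex $p$, the out-degree minus the in-degree is $\ord_pu\leq E(p)$. Pair incoming with outgoing arcs as far as possible at each vertex. This partitions the arcs into directed paths, at most $E(p)$ of which start at $p$.

Along a path $P$ starting at $p$, the slope of $u$ is at least one. So $u(y)\geq\dist(p,y)$ for $y\in P$, which proves (1). It also gives $\dist(x,y)\geq\dist(x,p)-u(y)$, and hence
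\[
\int_P\psi(u)\,|u'|\,e^{-2\dist(x,y)}\,dy\leq e^{-2\dist(x,p)}\int_0^\infty\psi(t)e^{2t}\,dt.
\]
Each edge lies on exactly $|u'|$ paths, so summing over $P$ proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Rescale so that $\lambda_k=1$, and let $D$ have rank at least $k$. Suppose that no $E\in|D|$ satisfies \eqref{eq:kernel}. Then the open sets $O_x=\{E:\Phi_E(x)<e^{-5}\}$, for $x\in\Gamma$, cover $|D|$. By Lemma~\ref{lem:fix}, there is $E\in|D|$ such that every $h\in R(E)$ attains its maximum in the non-empty set
\[
Z=\{x\in\Gamma:\Phi_E(x)<e^{-5}\}.
\]
The points of $Z$ are at distance more than $5/2$ from $S=\supp E$. We shall construct $k+1$ pairwise disjoint functions with $Q_1<0$, contradicting (M1).

Choose $x_0\in Z$ and put $u_0=0$. Given $x_0,\dots,x_{j-1}$ with $j\leq k$, choose $h_j\in R(E)$ with
\[
E+\div h_j\geq(x_0)+\dots+(x_{j-1}).
\]
Put $u_j=\max h_j-h_j$, and let $x_j\in Z$ be a zero of $u_j$. Write $B_i=B(x_i,1/2)$. We claim that
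\begin{equation}\label{eq:tri}
u_i=0\text{ on }B_i,\qquad u_j\geq1\text{ on }B_i\text{ for }j>i.
\end{equation}
The first assertion is the maximum principle. For the second, note that $u_j$ is not locally constant at $x_i$, since $x_i\notin S$. Given $y\in B_i$, follow a geodesic from $y$ to $x_i$, and let $z$ be the first point at which $u_j$ is not locally constant on $\Gamma$. By Lemma~\ref{lem:flow}(1), $u_j(y)=u_j(z)\geq\dist(z,S)\geq1$.

Put $v_i=\min_{j>i}u_j$ for $i<k$, and $v_k=1$. Then $v_i\geq0$ and $-v_i\in R(E)$. For $0\leq i\leq k$, define
\[
\chi_i=\min\bigl\{(1-2u_i)_+,\ (2v_i-1)_+\bigr\},\qquad\phi_i=\min\bigl\{1,\ e^{1/2-\dist(x_i,\cdot)}\bigr\}.
\]
If $i<j$, then $\chi_i>0$ implies $u_j>1/2$, while $\chi_j>0$ implies $u_j<1/2$. So the functions $\chi_i\phi_i$ are pairwise disjoint.

Fix $i$ and drop it from the notation. By \eqref{eq:tri}, $\chi=\phi=1$ on $B$, and $\mu(B)\geq1/2$. Also $|\phi'|\leq\phi$ almost everywhere. Hence
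\[
Q_1(\chi\phi)=\int_\Gamma\bigl(\chi'^2\phi^2+2\chi\chi'\phi\phi'+\chi^2(\phi'^2-\phi^2)\bigr)\leq\int_\Gamma\bigl(\chi'^2+2\chi|\chi'|\bigr)\phi^2-\frac12.
\]
At almost every point where $\chi'\neq0$, either $\chi=1-2u$ locally and $0<u<1/2$, or $\chi=2v-1$ locally and $1/2<v<1$. The slopes of $u$ and $v$ are integers, so $|u'|\leq u'^2$ and $|v'|\leq v'^2$. Thus $\chi'^2+2\chi|\chi'|$ is at most $(8-8u)u'^2$ in the first case, and at most $8v\,v'^2$ in the second. Since $\phi^2\leq e^{1-2\dist(x,\cdot)}$, Lemma~\ref{lem:flow}(2) gives
\begin{align*}
Q_1(\chi\phi)&\leq e\,\Phi_E(x)\Bigl(\int_0^{1/2}(8-8t)e^{2t}\,dt+\int_{1/2}^18te^{2t}\,dt\Bigr)-\frac12\\
&=e\,\Phi_E(x)\,(4e-6+2e^2)-\frac12<20e^{-4}-\frac12<0.
\end{align*}
This contradiction proves \eqref{eq:kernel}.

Now take $\deg D=\gamma_k$, and let $E\in|D|$ satisfy \eqref{eq:kernel}. Then $\gamma_ke^{-2\dist(x,\supp E)}\geq e^{-5}$ for all $x$, which is the covering statement. For \eqref{eq:diam}, let $x(t)$, $0\leq t\leq\diam(\Gamma)$, be a shortest path between two points at maximal distance, parametrized by arc length. Put $t_p=\dist(x(0),p)$, so that $\dist(x(t),p)\geq|t-t_p|$. By \eqref{eq:kernel},
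\[
1\leq\sum_pE(p)\min\{1,e^{5-2|t-t_p|}\}.
\]
Each minimum has integral $6$ over $\R$. Integrating in $t$ gives $\diam(\Gamma)\leq6\gamma_k$. \qed

\subsection{Chains of parallel edges}\label{sec:examples}
We finish with the examples announced after Theorem~\ref{thm:cover}. They are built from the pumpkin chains of \cite{KKMM,BCJ}. For $0<\theta<\theta+\ell<\pi$, expanding $\int_0^\ell(f'-\cot(\theta+t)f)^2dt\geq0$ gives
\begin{equation}\label{eq:hardy}
\int_0^\ell(f'^2-f^2)\,dt\geq\cot(\theta+\ell)f(\ell)^2-\cot(\theta)f(0)^2.
\end{equation}
In both examples we take vertices $p_0,\dots,p_n$ and parametrize the edges from $p_j$ to $p_{j-1}$.

First join $p_j$ to $p_{j-1}$ by $3^j$ edges of length $\pi/6$. With $\theta=\pi/6$, these edges contribute at least $3^{j-1/2}f(p_{j-1})^2-3^{j+1/2}f(p_j)^2$ to $Q_1(f)$. The sum telescopes, so $Q_1(f)\geq0$ when $f(p_n)=0$, and $\lambda_1\geq1$ by (M2). The diameter is at least $\pi n/6$. The divisor $\sum_j(p_j)$ has rank at least one, because the two ends of any edge can be moved towards each other. So $\gd\leq n+1$, and \eqref{eq:diam} has the correct order of growth. These graphs have simple models of tree-width two, so tree-width satisfies no such inequality.

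Next join $p_j$ to $p_{j-1}$ by $j$ edges of length $\arctan\frac1{2j-1}\geq\frac1{2j}$. With $\theta=\pi/4$ in \eqref{eq:hardy}, these edges contribute at least $(j-1)f(p_{j-1})^2-jf(p_j)^2$. Glue $n+1$ copies of this chain at $p_n$. As before, $\lambda_1\geq1$. The divisor $n(p_n)$ has rank at least one, because $j$ points at $p_j$ can be moved simultaneously along the $j$ edges to $p_{j-1}$. So $\gd\leq n$. The $n+1$ copies of $p_0$ are at mutual distances greater than $\log n$, so the graph is not covered by $n$ balls of radius $\frac12\log n$. Hence the factor $2$ in \eqref{eq:kernel} cannot be increased, even if $e^{-5}$ is replaced by a smaller positive constant.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AK} O. Amini and J. Kool, \emph{A spectral lower bound for the divisorial gonality of metric graphs}, Int. Math. Res. Not. (2016), no.~8, 2423--2450; arXiv:1407.5614.

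\bibitem{Bak} M. Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory 2 (2008), 613--653.

\bibitem{vB} J. von Below, \emph{A characteristic equation associated to an eigenvalue problem on $c^2$-networks}, Linear Algebra Appl. 71 (1985), 309--325.

\bibitem{BCJ} D. Borthwick, L. Corsi and K. Jones, \emph{Sharp diameter bound on the spectral gap for quantum graphs}, arXiv:1905.03071.

\bibitem{Cen} L. Cenek, L. Ferguson, E. Gebre, C. Marcussen, J. Meintjes, R. Morrison, L. Ostermeyer and S. Ramakrishna, \emph{Bounds on higher graph gonality}, arXiv:2206.06907.

\bibitem{CS} L. S. Chandran and C. R. Subramanian, \emph{A spectral lower bound for the treewidth of a graph and its consequences}, Inform. Process. Lett. 87 (2003), 195--200.

\bibitem{CKK} G. Cornelissen, F. Kato and J. Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. 361 (2015), 211--258.

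\bibitem{dBG} J. van Dobben de Bruyn and D. Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, Algebr. Comb. 3 (2020), 941--953.

\bibitem{DKMPT} M. D\"ufel, J. B. Kennedy, D. Mugnolo, M. Pl\"umer and M. T\"aufer, \emph{On the spectrum of infinite quantum graphs}, arXiv:2207.04024.

\bibitem{DJ} N. Dutta and D. Jensen, \emph{Gonality of expander graphs}, arXiv:1608.08957.

\bibitem{GHNOO} T. Gima, T. Hanaka, K. Noro, H. Ono and Y. Otachi, \emph{An improved spectral lower bound of treewidth}, arXiv:2404.08520.

\bibitem{HMY} C. Haase, G. Musiker and J. Yu, \emph{Linear systems on tropical curves}, Math. Z. 270 (2012), 1111--1140.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{KKMM} J. B. Kennedy, P. Kurasov, G. Malenov\'a and D. Mugnolo, \emph{On the spectral gap of a quantum graph}, Ann. Henri Poincar\'e 17 (2016), 2439--2473.

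\bibitem{Kor} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993), 73--93.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{Luo} Y. Luo, \emph{Idempotent analysis, tropical convexity and reduced divisors}, arXiv:1808.01987.

\bibitem{YY} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55--63.

\end{thebibliography}

\end{document}
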